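\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Odd trace and minimal identities of matrix superalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study the Amitsur--Levitzki problem, that of the least degree of a polynomial
identity, for the verbally prime algebras in characteristic zero. For $M_{a,b}$
with $a\geq b$ this degree lies between $2ab+2a-b^{2}$ and $2ab+2a+b$, which
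solves the problem asymptotically for $b=o(a)$. For the $n\times n$ matrices
over the Grassmann algebra it lies between $n^{2}/2+(n^{4}/4)^{1/3}$ and
$n^{2}+2n$. These two bounds come from comparing the supertrace on $gl(n|n)$
with the odd trace on $q(n)$. The degree is thus known within a factor of two
for every verbally prime algebra. I also show that the least degree of an
identity common to all $M_{a,b}$ with $a+b=n$ is exactly $n(n+3)/2$.
\end{abstract}

The theory of polynomial identities began in earnest with the theorem of
Amitsur and Levitzki \cite{AL}: the least degree of an identity of $n\times n$
matrices is $2n$. By Kemer's classification \cite{Ke}, the matrix algebras are
one of three series of verbally prime algebras in characteristic zero. The other
two are the algebras $M_{a,b}$ of even supermatrices and the algebras $M_{n}(E)$
of matrices over the infinite-dimensional Grassmann algebra $E$. Write $d(A)$
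for the least degree of a nonzero identity of $A$. The determination of $d(A)$
for these two series is an open problem.

The exact values that I know of are $d(E)=3$, $d(M_{1,1})=5$, see \cite{P1}, and
$d(M_{2}(E))=8$, found by Vishne with a computer \cite{V}. Popov proved that
$d(M_{n}(E))\geq 4n-1$, see \cite{P2},\cite{V}. The description of the trace
identities \cite{Ra2},\cite{Be1},\cite{Be2},\cite{Be3} implies
\begin{equation}
d(M_{a,b})\geq ab+a+b,\qquad d(M_{n}(E))\geq n(n+3)/2.  \label{old}
\end{equation}
In the other direction, Regev's counting of codimensions \cite{Re} produces
identities in degrees about $e(a+b)^{2}$ and $2en^{2}$. The papers
\cite{Fr},\cite{BM} treat a different question, that of standard identities over
Grassmann algebras of finite rank.

I prove that for $a\geq b\geq 0$, $a\geq 1$,
\begin{equation}
2ab+2a-b^{2}\leq d(M_{a,b})\leq 2ab+2a+b.  \label{main1}
\end{equation}
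For $b=0$ both sides equal $2a$. In general they differ by $b(b+1)$,
independently of $a$. So for fixed $b$ the minimal degree grows linearly in $a$,
with slope exactly $2(b+1)$. For the second series I prove
\begin{equation}
\frac{n(n+1)}{2}-1+\left( \frac{n(n+1)(n+2)(n+7)}{4}\right) ^{1/3}
\leq d(M_{n}(E))\leq n^{2}+2n.  \label{main2}
\end{equation}
Here the lower bound exceeds (\ref{old}) by a term of order $n^{4/3}$, and the
upper bound explains Vishne's number $8$. As a consequence of the same arguments
I obtain the exact value
\begin{equation}
d\Big(\bigoplus_{a+b=n}M_{a,b}\Big)=\frac{n(n+3)}{2}.  \label{main3}
\end{equation}

These results fall short of a complete solution. I do not determine $d(M_{a,b})$
or $d(M_{n}(E))$ exactly, and for $a=b$ and for $M_{n}(E)$ a factor tending to
two remains between the bounds. The upper bounds agree with all the exact values
listed above.

The method is suggested by Barannikov's paper \cite{Ba}. There cyclic words are
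realized as invariant tensors in two ways, through the supertrace on $gl(N|N)$
and through the odd trace on $q(N)$, and the supertrace disappears on passing to
$q(N)$. I apply this to identities instead of solutions of the master equation.
The vanishing of the supertrace turns every trace identity of $gl(n|n)$ into an
ordinary identity of $M_{n}(E)$. An ordinary identity, in turn, has two
realizations, and the quadratic Casimir elements of the two must have matching
mean values. Three further devices are borrowed. The transposition of Young
diagrams is the one in Razmyslov's bound for the Nagata--Higman theorem
\cite{Ra1}. The encoding of identities by commutative polynomials is Formanek's
\cite{Fo}, and the use of an odd matrix is Rosset's \cite{Ro}.

The paper is arranged as follows. In section \ref{secLong} multilinear
polynomials are identified with combinations of long cycles, which gives the
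lower bounds in (\ref{main1}) and (\ref{main3}). Section \ref{secOdd} does the
same for the odd trace and gives the upper bound in (\ref{main2}). In section
\ref{secCas} the two Casimir elements are compared, and the lower bound in
(\ref{main2}) follows. Section \ref{secExp} contains explicit identities
attaining all three upper bounds.

\emph{Notations}. Linearization does not raise the degree of an identity, and
the multilinear identities of the algebras considered are defined over
$\mathbb{Q}$. So I work over $\mathbb{C}$. A block matrix $M=(M_{ij})_{i,j=0,1}$
of format $(a|b)$ over a supercommutative algebra is an \emph{even supermatrix}
if the entries of $M_{00},M_{11}$ are even and those of $M_{01},M_{10}$ are odd.
It is an \emph{odd supermatrix} if the parities are the opposite ones. The
supertrace is $\str M=\tr M_{00}-(-1)^{|M|}\tr M_{11}$. The algebra $M_{a,b}$
consists of the even supermatrices over $E=E_{0}\oplus E_{1}$. It is a
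subalgebra of $M_{a+b}(E)$. An odd scalar $\eta$ acts by the matrix
$\mathrm{diag}(\eta ,-\eta )$, which commutes with even supermatrices. Tensor
products of operators obey the Koszul rule. Permutations are composed from right
to left, and a \emph{long cycle} is an $m$-cycle in $S_{m}$. The box $(i,j)$ of
a Young diagram lies in row $i$ and column $j$. The transpose of $\mu$ is
$\mu ^{\prime }$.

\section{Long cycles and the supertrace.\label{secLong}}

Let $L_{m}\subset \mathbb{C}[S_{m}]$ be the span of the long cycles. To
$f=\sum f_{\sigma }\sigma \in L_{m}$ attach the polynomial
\begin{equation*}
g_{f}(x_{1},\ldots ,x_{m-1})=\sum_{\sigma }f_{\sigma }\,x_{\sigma
^{m-1}(m)}\cdots x_{\sigma ^{2}(m)}x_{\sigma (m)}.
\end{equation*}
This is a bijection from $L_{m}$ onto the multilinear polynomials of degree
$m-1$. The group algebra is the sum of its simple ideals, indexed by the
partitions $\mu$ of $m$. The \emph{support} of $f$ is the set of those $\mu$ for
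which the component of $f$ is nonzero.

Let $W=\mathbb{C}^{a|b}$, and let $\sigma \in S_{m}$ act on $W^{\otimes m}$ by
moving the $i$-th factor to the place $\sigma (i)$. I use the following theorem
of Sergeev \cite{S} and Berele--Regev \cite{BR}:
\begin{equation}
\ker \big(\mathbb{C}[S_{m}]\rightarrow \End W^{\otimes m}\big)\text{ is the sum
of the ideals with }(a+1,b+1)\in \mu .  \label{hook}
\end{equation}
For $A_{i}\in M_{a,b}$ and a long cycle $\sigma$ one has the usual formula, see
\cite{Ra2},\cite{Be1},
\begin{equation}
\str(\sigma \circ A_{1}\otimes \cdots \otimes A_{m})=\str(A_{\sigma
^{m-1}(m)}\cdots A_{\sigma (m)}A_{m}).  \label{trace}
\end{equation}
A homogeneous operator $U$ on $W^{\otimes m}$ is zero as soon as
$\str(U\circ A_{1}\otimes \cdots \otimes A_{m})=0$ for all $A_{i}\in M_{a,b}$.
To see this, take for $A_{i}$ the matrix units, multiplying the odd ones by
distinct generators of $E$.

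\begin{proposition}
\label{propLin}The polynomial $g_{f}$ is an identity of $M_{a,b}$ if and only if
every diagram in the support of $f$ contains the box $(a+1,b+1)$.
\end{proposition}

\begin{proof}
By (\ref{trace}),
\begin{equation*}
\str(f\circ A_{1}\otimes \cdots \otimes A_{m})=\str\big(g_{f}(A_{1},\ldots
,A_{m-1})A_{m}\big).
\end{equation*}
The left side vanishes identically if and only if $f$ acts by zero. The right
side vanishes identically if and only if $g_{f}$ is an identity. It remains to
apply (\ref{hook}).
\end{proof}

\begin{lemma}
\label{lemSign}The support of $f\in L_{m}$ is stable under transposition.
\end{lemma}

\begin{proof}
The automorphism $\sigma \mapsto \sgn(\sigma )\sigma$ exchanges the ideals $\mu$
and $\mu ^{\prime }$. It multiplies $f$ by $(-1)^{m-1}$.
\end{proof}

\begin{theorem}
\label{thmLow}(i) If $a\geq b$ then $d(M_{a,b})\geq 2ab+2a-b^{2}$.

(ii) Let $g_{f}\neq 0$ be an identity of all $M_{a,b}$ with $a+b=n$. Then every
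diagram in the support of $f$ contains the staircase $(n+1,n,\ldots ,1)$. In
particular $\deg g_{f}\geq n(n+3)/2$.
\end{theorem}

\begin{proof}
(i) Let $g_{f}\neq 0$ be an identity, and let $\mu$ be in the support of $f$. By
proposition \ref{propLin} and lemma \ref{lemSign}, both $\mu$ and
$\mu ^{\prime }$ contain the box $(a+1,b+1)$. So $\mu$ contains two rectangles
of area $(a+1)(b+1)$, which meet in a square of side $b+1$. Therefore
\begin{equation*}
\deg g_{f}=|\mu |-1\geq 2(a+1)(b+1)-(b+1)^{2}-1=2ab+2a-b^{2}.
\end{equation*}

(ii) The boxes $(a+1,b+1)$ with $a+b=n$ are the corners of the staircase, and
the staircase has $(n+1)(n+2)/2$ boxes.
\end{proof}

\section{The odd trace.\label{secOdd}}

In this section and the next $W=\mathbb{C}^{n|n}$. Put
$p=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The elements of
$M_{n,n}$ commuting with $p$ form the algebra
\begin{equation*}
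Q=\left\{
\begin{pmatrix}
X & Y \\
Y & X
\end{pmatrix}
:\ X\in M_{n}(E_{0}),\ Y\in M_{n}(E_{1})\right\}
\end{equation*}
of $E$-points of $q(n)$. The map to $X+Y$ is an isomorphism $Q\simeq M_{n}(E)$.
The supertrace vanishes on $Q$. The odd trace $\otr A=\frac{1}{2}\str(pA)=\tr Y$
gives a nondegenerate pairing $\otr(AB)$ on $Q$.

The Sergeev algebra $\mathcal{H}_{m}$ is generated by $S_{m}$ and odd elements
$c_{1},\ldots ,c_{m}$, subject to
\begin{equation*}
c_{i}^{2}=1,\qquad c_{i}c_{j}=-c_{j}c_{i}\ \ (i\neq j),\qquad \sigma
c_{i}=c_{\sigma (i)}\sigma .
\end{equation*}
It acts on $W^{\otimes m}$, with $c_{i}$ acting as $p$ in the $i$-th factor. Let
$C$ be the subalgebra generated by the $c_{i}$. For $I\subset \{1,\ldots ,m\}$
let $c_{I}$ be the product of the $c_{i}$, $i\in I$, in some fixed order. Give
$\mathcal{H}_{m}$ the Hermitian product in which the basis $c_{I}\sigma$ is
orthonormal. Conjugations by the $c_{i}$ are commuting unitary involutions. So
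\begin{equation*}
\mathcal{A}(u)=2^{-m}\sum_{I}c_{I}\,u\,c_{I}^{-1}
\end{equation*}
is the orthogonal projection onto their common fixed space. It preserves each
subspace $C\sigma$, and $\mathcal{A}(c_{I}uc_{I}^{-1})=\mathcal{A}(u)$.

\begin{lemma}
\label{lemAv}(i) If $\sigma$ is not a long cycle then $\mathcal{A}(c_{m}\sigma )=0$.

(ii) If $\sigma$ is a long cycle then $u_{\sigma }=\mathcal{A}(c_{i}\sigma )$
does not depend on $i$, and $\Vert u_{\sigma }\Vert ^{2}=2^{1-m}$.

(iii) If $\sigma$ is a long cycle passing through the distinct points $i,j,k$ in
this cyclic order, then $\mathcal{A}(c_{i}c_{j}c_{k}\sigma )=-u_{\sigma }$.
\end{lemma}

\begin{proof}
(i) Let $J$ be a cycle of $\sigma$ not containing $m$, of length $l$.
Conjugation by $c_{J}$ multiplies $c_{m}$ by $(-1)^{l}$ and $\sigma$ by
$(-1)^{l-1}$. So it changes the sign of $c_{m}\sigma$.

(ii) The independence of $i$ follows from
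$c_{i}(c_{i}\sigma )c_{i}=c_{\sigma (i)}\sigma$. Next,
$c_{I}(c_{m}\sigma )c_{I}^{-1}=\pm c_{K}\sigma$, where
$K=\{m\}\triangle I\triangle \sigma (I)$ and $\triangle$ is the symmetric
difference. Every set $K$ of odd size arises from exactly two sets $I$, which
are complementary. These two give the same sign, because conjugation by
$c_{1}\cdots c_{m}$ multiplies each of $c_{m}$ and $\sigma$ by $(-1)^{m-1}$.
Hence $u_{\sigma }$ has $2^{m-1}$ nonzero coordinates, all equal to
$\pm 2^{1-m}$.

(iii) Put $j_{r}=\sigma ^{r}(j)$, and let $l>0$ be minimal with $j_{l}=k$. The
point $i$ is not among $j_{0},\ldots ,j_{l}$. For
$c=c_{j_{0}}\cdots c_{j_{l-1}}$ we have
\begin{equation*}
c\,\sigma \,c^{-1}=c_{j_{0}}\cdots c_{j_{l-1}}\,c_{j_{l}}\cdots
c_{j_{1}}\,\sigma =(-1)^{l-1}c_{j}c_{k}\sigma ,\qquad
c\,c_{i}\,c^{-1}=(-1)^{l}c_{i}.
\end{equation*}
Thus $c\,(c_{i}\sigma )\,c^{-1}=-c_{i}c_{j}c_{k}\sigma$.
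\end{proof}

For $f\in L_{m}$ put $u_{f}=\sum f_{\sigma }u_{\sigma }=\mathcal{A}(c_{m}f)$.
This is the second realization of the polynomial $g_{f}$. By the lemma,
$\Vert u_{f}\Vert ^{2}=2^{1-m}\Vert f\Vert ^{2}$.

\begin{proposition}
\label{propOdd}The polynomial $g_{f}$ is an identity of $M_{n}(E)$ if and only
if $u_{f}$ acts by zero on $W^{\otimes m}$.
\end{proposition}

\begin{proof}
Let $A=A_{1}\otimes \cdots \otimes A_{m}$ with $A_{i}\in M_{n,n}$. For an odd
operator $U$ the product $Uc_{i}A$ is even, so
$\str(c_{i}Uc_{i}A)=\str(Uc_{i}Ac_{i})$. The operator $c_{i}Ac_{i}$ is obtained
from $A$ by replacing $A_{i}$ with $pA_{i}p$. Therefore
\begin{equation*}
\str(u_{f}A)=\str(c_{m}f\circ \bar{A}_{1}\otimes \cdots \otimes \bar{A}_{m}),
\qquad \bar{A}_{i}=\tfrac{1}{2}(A_{i}+pA_{i}p),
\end{equation*}
and the $\bar{A}_{i}$ range over all of $Q$.

For a long cycle $\sigma$ we have $c_{m}\sigma =\sigma c_{k}$, where
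$k=\sigma ^{m-1}(m)$. Take a generator $\eta$ of $E$ that does not occur in the
$A_{i}$. Apply (\ref{trace}) with the even supermatrix $\eta p\bar{A}_{k}$ in
place of $\bar{A}_{k}$, and cancel $\eta$. Summing over $\sigma$ gives
\begin{equation*}
\str(u_{f}A)=2\otr\big(g_{f}(\bar{A}_{1},\ldots ,\bar{A}_{m-1})\bar{A}_{m}\big).
\end{equation*}
The statement follows, since both pairings are nondegenerate.
\end{proof}

\begin{theorem}
\label{thmKill}Suppose that $h\in \mathbb{C}[S_{m}]$ acts by zero on
$(\mathbb{C}^{n|n})^{\otimes m}$. Let $f\in L_{m}$ be obtained from $h$ by
discarding all permutations other than the long cycles. Then $g_{f}$ is an
identity of $M_{n}(E)$. Consequently $d(M_{n}(E))\leq n^{2}+2n$.
\end{theorem}

\begin{proof}
The kernel of the action of $\mathcal{H}_{m}$ is a two-sided ideal. So it
contains $\mathcal{A}(c_{m}h)$, which equals $u_{f}$ by lemma \ref{lemAv}(i).
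Proposition \ref{propOdd} gives the first claim.

Now take $m=(n+1)^{2}$. By (\ref{hook}), the ideal of the square diagram acts by
zero. Take a nonzero element of this ideal and multiply it by a permutation so
that some long cycle has a nonzero coefficient. For the resulting $h$ we have
$f\neq 0$, and $\deg g_{f}=n^{2}+2n$.
\end{proof}

\section{The two Casimir elements.\label{secCas}}

The sum of the squares of the Jucys--Murphy elements of $S_{m}$ is
\begin{equation*}
Y=\binom{m}{2}+\sum_{\rho }\rho ,
\end{equation*}
where $\rho$ runs over all $3$-cycles. It acts on the ideal $\mu$ by the scalar
$\sum_{(i,j)\in \mu }(j-i)^{2}$. Its counterpart in $\mathcal{H}_{m}$ is
\begin{equation*}
Z=\sum_{k=1}^{m}z_{k}^{2},\qquad z_{k}=\sum_{j<k}(1+c_{j}c_{k})(j\,k).
\end{equation*}
I need the following facts, due to Sergeev \cite{S} and Nazarov \cite{N}; see
also \cite{WW}. The algebra $\mathcal{H}_{m}$ is the direct sum of simple
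superalgebras $\mathcal{H}_{\lambda }$, indexed by the partitions $\lambda$ of
$m$ into distinct parts. The kernel of its action on
$(\mathbb{C}^{n|n})^{\otimes m}$ is the sum of the $\mathcal{H}_{\lambda }$ for
which $\lambda$ has more than $n$ parts. The element $Z$ is central, and it acts
on $\mathcal{H}_{\lambda }$ by the scalar
\begin{equation}
\sum_{i}\sum_{c=0}^{\lambda _{i}-1}c(c+1)=\frac{1}{3}\sum_{i}(\lambda
_{i}^{3}-\lambda _{i}).  \label{eigen}
\end{equation}
The Hermitian products on $\mathbb{C}[S_{m}]$ and $\mathcal{H}_{m}$ are
invariant under multiplication by permutations and by the $c_{i}$. So in both
algebras the summands are mutually orthogonal.

The square of $(1+c_{j}c_{k})(j\,k)$ is $2$, and for distinct $i,j,k$
\begin{equation*}
(1+c_{i}c_{k})(i\,k)\,(1+c_{j}c_{k})(j\,k)
=(1+c_{j}c_{i}+c_{i}c_{k}+c_{k}c_{j})\,(j\,i\,k).
\end{equation*}
Hence
\begin{equation}
Z=m(m-1)+\sum_{\rho }w_{\rho }\,\rho ,\qquad
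w_{(i\,j\,k)}=1+c_{i}c_{j}+c_{j}c_{k}+c_{k}c_{i}.  \label{Zexp}
\end{equation}

Neither $Y$ nor $Z$ preserves the span of the long cycles. Nevertheless their
quadratic forms on this span agree up to a factor.

\begin{proposition}
\label{propCas}For every nonzero $f\in L_{m}$,
\begin{equation*}
\frac{\langle u_{f},Zu_{f}\rangle }{\Vert u_{f}\Vert ^{2}}
=2\,\frac{\langle f,Yf\rangle }{\Vert f\Vert ^{2}}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\sigma$ and $\tau$ be long cycles. It suffices to show that the component
of $Zu_{\sigma }$ in $C\tau$ equals $2\langle \tau ,Y\sigma \rangle u_{\tau }$.
By (\ref{Zexp}) this is clear unless $\tau =\rho \sigma$ for a $3$-cycle
$\rho =(i\,j\,k)$. In that case $\langle \tau ,Y\sigma \rangle =1$.

Since $Z$ is central, $Zu_{\sigma }=\mathcal{A}(Zc_{k}\sigma )$. Its component
in $C\tau$ is
\begin{equation*}
\mathcal{A}(w_{\rho }\,\rho \,c_{k}\sigma )=\mathcal{A}(w_{\rho }c_{i}\tau )
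=\mathcal{A}\big((c_{i}-c_{j}+c_{k}+c_{i}c_{j}c_{k})\tau \big).
\end{equation*}
If $\tau$ passed through $i,j,k$ in this cyclic order, then
$\sigma =\rho ^{-1}\tau$ would have three cycles. So $\tau$ passes through them
in the order $i,k,j$. Lemma \ref{lemAv}(iii) then gives
$\mathcal{A}(c_{i}c_{j}c_{k}\tau )=-\mathcal{A}(c_{i}c_{k}c_{j}\tau )=u_{\tau }$.
By lemma \ref{lemAv}(ii) the component equals
$u_{\tau }-u_{\tau }+u_{\tau }+u_{\tau }=2u_{\tau }$.
\end{proof}

\begin{theorem}
\label{thmCas}Write $d(M_{n}(E))=n(n+1)/2+s-1$. Then $s>0$ and
\begin{equation*}
s^{3}-s\geq \frac{n(n+1)(n+2)(n+7)}{4}.
\end{equation*}
In particular the lower bound in (\ref{main2}) holds.
\end{theorem}

\begin{proof}
Put $r=n+1$ and $N=r(r+1)/2$. Let $g_{f}$ be a nonzero multilinear identity of
minimal degree, so that $f\in L_{m}$ with $m=N-r+s$.

All the algebras $M_{a,b}$ with $a+b=n$ lie in $M_{n}(E)$. By theorem
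\ref{thmLow}(ii), every diagram in the support of $f$ contains the staircase
$(r,\ldots ,1)$. In particular $s\geq r$. The $k$ boxes with $i+j=k+1$
contribute $(k^{3}-k)/3$ to the sum of the $(j-i)^{2}$. Since
$\sum_{k=1}^{r}(k^{3}-k)=N(N-1)$, we get
\begin{equation}
\frac{\langle f,Yf\rangle }{\Vert f\Vert ^{2}}\geq \frac{N(N-1)}{3}.
\label{linbound}
\end{equation}

By proposition \ref{propOdd}, $u_{f}$ lies in the sum of the
$\mathcal{H}_{\lambda }$ for which $\lambda$ has at least $r$ parts. For such a
$\lambda$ we have $\lambda _{i}\geq r+1-i$ for $i\leq r$. So $\lambda$ is
dominated by the partition $(s,r-1,\ldots ,1)$ of $m$. The function $x^{3}-x$ is
convex for $x\geq 0$ and vanishes at $0$. Hence (\ref{eigen}) and Karamata's
inequality give
\begin{equation}
\frac{\langle u_{f},Zu_{f}\rangle }{\Vert u_{f}\Vert ^{2}}\leq
\frac{(s^{3}-s)-(r^{3}-r)+N(N-1)}{3}.  \label{spinbound}
\end{equation}
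Comparing (\ref{linbound}) with (\ref{spinbound}) by proposition \ref{propCas},
we find
\begin{equation*}
s^{3}-s\geq N(N-1)+r^{3}-r=\frac{n(n+1)(n+2)(n+3)}{4}+n(n+1)(n+2),
\end{equation*}
which is the stated inequality.
\end{proof}

\section{Explicit identities.\label{secExp}}

For a commutative polynomial $P=\sum \gamma _{\alpha }t_{0}^{\alpha _{0}}\cdots
t_{k}^{\alpha _{k}}$ put
\begin{equation*}
P[x;y_{1},\ldots ,y_{k}]=\sum \gamma _{\alpha }\,x^{\alpha _{0}}y_{1}x^{\alpha
_{1}}\cdots y_{k}x^{\alpha _{k}}.
\end{equation*}
Let $\Delta _{k}=\prod_{0\leq i<j\leq k}(t_{i}-t_{j})$.

An identity can be checked on generic matrices, whose entries generate a free
supercommutative algebra. I embed this algebra in $\Omega =K\otimes \Lambda$.
Here $K$ is the algebraic closure of the field generated by the even variables,
and $\Lambda$ is the Grassmann algebra on the finitely many odd variables. The
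\emph{body} of a matrix over $\Omega$ is its reduction modulo the odd variables.

\begin{lemma}
\label{lemDiag}Let $T$ be a matrix over $\Omega$ whose body is diagonal, with
spectral projections $\pi _{v}$. There is an invertible matrix $U$ such that
$U^{-1}SU$ commutes with all $\pi _{v}$ whenever $S$ commutes with $T$. If $T$
is an even supermatrix, then so is $U$.
\end{lemma}

\begin{proof}
A power of the minimal polynomial of the body annihilates $T$. By the Chinese
remainder theorem, the $\pi _{v}$ lift to orthogonal idempotents
$e_{v}\in K[T]$ with sum $1$. The matrix $U=\sum e_{v}\pi _{v}$ has body $1$,
and $e_{v}U=U\pi _{v}$. A matrix commuting with $T$ commutes with all $e_{v}$.
\end{proof}

Suppose now that $T$ is block diagonal, with blocks $T_{v}$ and projections
$\pi _{v}$. For any matrices $B_{i}$ over $\Omega$, the value
$P[T;B_{1},\ldots ,B_{k}]$ is the sum, over all sequences
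$(v_{0},\ldots ,v_{k})$, of the terms
\begin{equation}
\sum_{\alpha }\gamma _{\alpha }\,T^{\alpha _{0}}\pi _{v_{0}}B_{1}T^{\alpha
_{1}}\pi _{v_{1}}\cdots B_{k}T^{\alpha _{k}}\pi _{v_{k}}.  \label{term}
\end{equation}

\begin{lemma}
\label{lemTerm}Let $v_{i}=v_{j}=v$ for some $i\neq j$. Let $\kappa \in \Omega$
be even and $\theta \in \Omega$ be odd. The term (\ref{term}) vanishes in each
of the following cases:

(i) $T_{v}=\kappa \cdot 1$, and $t_{i}-t_{j}$ divides $P$;

(ii) all entries of $T_{v}-\kappa \cdot 1$ lie in $\theta \Omega$, and
$(t_{i}-t_{j})^{2}$ divides $P$.
\end{lemma}

\begin{proof}
The element $\kappa$ is central, so we may expand $P$ in powers of
$t_{i}-\kappa$ and $t_{j}-\kappa$. In case (i) every resulting product contains
a factor $T_{v}-\kappa \cdot 1=0$. In case (ii) every resulting product contains
two factors $T_{v}-\kappa \cdot 1$, and $\theta \Omega \theta =0$.
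\end{proof}

\begin{proposition}
\label{propEven}(i) The polynomial $\Delta _{n}[x;y_{1},\ldots ,y_{n}]$, of
degree $n(n+3)/2$, is an identity of every $M_{a,b}$ with $a+b=n$.

(ii) The polynomial $\Delta _{n}^{2}[x;y_{1},\ldots ,y_{n}]$, of degree
$n^{2}+2n$, is an identity of $M_{n}(E)$.
\end{proposition}

\begin{proof}
In both cases the body of a generic element has $n$ distinct eigenvalues. By
lemma \ref{lemDiag} we may assume that the element itself is diagonal. In case
(i) the conjugation can be taken even, so the diagonal entries are even. In case
(ii) each diagonal entry is the sum of an even and an odd element. Two of the
$n+1$ indices $v_{0},\ldots ,v_{n}$ coincide, and lemma \ref{lemTerm} applies.
\end{proof}

The identity in (i) is the classical identity of algebraicity for matrices. Its
degree is quadratic in $a+b$. To do better when $b$ is small, I replace $x$ by
the square of an odd supermatrix.

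Let $a\geq b$, $a\geq 1$, and put
\begin{equation*}
P=(t_{0}\cdots t_{b})^{a-b}\,\Delta _{b}^{2},\qquad D=2\deg P=2a(b+1).
\end{equation*}
Every monomial of $P[x^{2};y_{1},\ldots ,y_{b}]$ has $D$ letters $x$. Replace
them, from left to right, by $x_{\omega (1)},\ldots ,x_{\omega (D)}$, multiply
by $\sgn\omega$, and sum over $\omega \in S_{D}$. Call the resulting multilinear
polynomial $F_{a,b}$. It is nonzero, because different monomials of $P$ put the
letters $y_{i}$ in different positions. Its degree is $D+b=2ab+2a+b$. For $b=0$
it is the standard polynomial of degree $2a$.

\begin{theorem}
\label{thmUp}The polynomial $F_{a,b}$ is an identity of $M_{a,b}$.
\end{theorem}

\begin{proof}
Let $A_{1},\ldots ,A_{D},B_{1},\ldots ,B_{b}\in M_{a,b}$. Choose generators
$\eta _{1},\ldots ,\eta _{D}$ of $E$ that do not occur in these matrices. Then
$X=\sum \eta _{i}A_{i}$ is an odd supermatrix, and
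\begin{equation*}
P[X^{2};B_{1},\ldots ,B_{b}]=\eta _{1}\cdots \eta _{D}\,F_{a,b}(A_{1},\ldots
,A_{D},B_{1},\ldots ,B_{b}).
\end{equation*}
So it suffices to prove that the left side vanishes for a generic odd
supermatrix $X$ and arbitrary matrices $B_{i}$ over $\Omega$.

The body of $X$ is
$\left(\begin{smallmatrix}0&R\\S&0\end{smallmatrix}\right)$, with generic $R$
and $S$ of sizes $a\times b$ and $b\times a$. The body of $T=X^{2}$ is therefore
$\mathrm{diag}(RS,SR)$. It is diagonalizable, with $b$ distinct nonzero
eigenvalues, each having an eigenspace of dimension $(1|1)$, and with a kernel
of dimension $(a-b|0)$. Since $X$ commutes with $T$, lemma \ref{lemDiag} allows
us to assume, after an even conjugation, that $X$ is block diagonal. Its blocks
are odd supermatrices $X_{1},\ldots ,X_{b}$ of format $(1|1)$ and, if $a>b$, one
block $X_{0}$ of format $(a-b|0)$.

The entries of $X_{0}$ are odd, so they anticommute. Expanding $X_{0}$ in matrix
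units and applying the Amitsur--Levitzki theorem gives $X_{0}^{2(a-b)}=0$. Since
every $t_{i}^{a-b}$ divides $P$, the term (\ref{term}) vanishes whenever some
$v_{i}$ is $0$.

In every other term the $b+1$ indices $v_{i}$ lie in $\{1,\ldots ,b\}$, so two
of them have the same value $v$. Write
$X_{v}=\left(\begin{smallmatrix}\xi &\beta \\ \beta ^{\prime }&\xi ^{\prime }
\end{smallmatrix}\right)$, with $\xi ,\xi ^{\prime }$ odd and
$\beta ,\beta ^{\prime }$ even. Then
\begin{equation*}
T_{v}=X_{v}^{2}=\beta \beta ^{\prime }\cdot 1+
\begin{pmatrix}
0 & (\xi +\xi ^{\prime })\beta \\
(\xi +\xi ^{\prime })\beta ^{\prime } & 0
\end{pmatrix}.
\end{equation*}
The term vanishes by lemma \ref{lemTerm}(ii), with
$\theta =\xi +\xi ^{\prime }$.
\end{proof}

Theorems \ref{thmLow}(i) and \ref{thmUp} give (\ref{main1}). Theorems
\ref{thmKill} and \ref{thmCas} give (\ref{main2}). Theorem \ref{thmLow}(ii) and
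proposition \ref{propEven}(i) give (\ref{main3}).

\begin{corollary}
(i) If $a\rightarrow \infty$ and $b/a\rightarrow 0$, then
$d(M_{a,b})\sim 2a(b+1)$.

(ii) Let $A$ be $M_{n}(E)$, or $M_{a,b}$ with $a+b=n$. Let $q$ be the dimension
of the odd part of the corresponding simple superalgebra, so that $q=n^{2}$ or
$q=2ab$ respectively. Then
\begin{equation*}
\tfrac{1}{2}(q+2n)\leq d(A)\leq q+2n.
\end{equation*}
\end{corollary}

\begin{proof}
Both bounds in (\ref{main1}) differ from $2a(b+1)$ by at most $b^{2}$, which
proves (i). For (ii) we may assume $a\geq b$, since $M_{a,b}\simeq M_{b,a}$.
Then $2ab+2a-b^{2}\geq ab+a+b$ and $2ab+2a+b\leq q+2n$. For $M_{n}(E)$ use
theorems \ref{thmLow}(ii) and \ref{thmKill}.
\end{proof}

\begin{remark}
I expect that $d(M_{n}(E))=n^{2}+2n$ and $d(M_{a,b})=2ab+2a+b$ for $a\geq b$.
This is not proved here. By proposition \ref{propOdd}, the first equality is
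equivalent to the linear independence of the operators $u_{\sigma }$ on
$(\mathbb{C}^{n|n})^{\otimes m}$, $\sigma$ a long cycle, for all
$m<(n+1)^{2}$.
\end{remark}

\end{document}
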